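\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Polya}{P\'{o}lya }
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\pf}{\noindent\textsc{Proof.} }
\newcommand{\epf}{\par\noindent$\square$\medskip}

\begin{document}

\title{On partially exchangeable sequences with predictions in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reinforced urns generate exchangeable sequences with explicit predictive distributions, but their natural extensions to dependent sequences are seldom partially exchangeable. We determine the partially exchangeable families on finite sample spaces whose law has a \emph{closed form}, meaning that the probability of a sample is a finite sum of hypergeometric terms in the counts. If each directing measure has a density, this happens if and only if the prior is a finite linear combination of \emph{\Polya forests}, that is, of \Polya trees that may have some urns in common. We also characterize the families whose predictive probabilities are rational functions of the counts. For a single sequence, the results say that \Polya trees account for all closed forms. For several sequences, they say that a closed form allows only two sources of dependence: exact equality of some conditional probabilities, and finite linear combination.
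\end{abstract}

\section{Introduction.}\label{sec:intro}

The predictive approach to Bayesian statistics describes a model by the rule with which it forecasts the next observation; see \cite{FP25} for a recent account. Its basic example is the \Polya urn, whose rule is a ratio of affine functions of the counts and whose prior is the Dirichlet distribution. Arranging urns on a tree gives the \Polya trees \citep{MSW92}, which on a finite set are also called Dirichlet trees \citep{Dennis91}, and which include the enriched urn of \cite{WMP11}. Their predictions are again explicit.

For several related experiments, the appropriate symmetry is partial exchangeability in the sense of \cite{deFinetti38}. Here explicit rules have been much harder to find. Hierarchical priors \citep{Teh06} and de Finetti's almost exchangeable priors \citep{BDH15} are handled by simulation, while urns that are made to interact through their reinforcements generally lose the symmetry. \citet[Section 1]{FPS18} point to the characterization of partially exchangeable reinforced processes with tractable predictive laws as an unsolved problem. They respond by weakening the symmetry, and introduce partially conditionally identically distributed (partially c.i.d.) sequences. It has remained unclear whether something must be given up, or whether good explicit models have simply been overlooked.

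We answer this question for finite sample spaces. We give the word ``tractable'' the meaning that ``closed form'' has in the theory of summation \citep{PWZ96}: the probability of a sample is a sum of a fixed number of hypergeometric terms in the counts. This covers every prediction rule that is a rational function of the counts, of any degree, and every finite mixture of such models. We prove that, if each directing measure has a density, the priors with a closed form are exactly the finite linear combinations of \emph{\Polya forests} (Theorem \ref{th:main}). In a \Polya forest each sequence is generated by a tree of urns, and different trees may draw from, and reinforce, the same urn. The joint prior is not required to have a density, and no independence, symmetry or conjugacy is assumed. Theorem \ref{th:rational} identifies the priors with rational predictions.

Characterizations by the form of the predictive rule go back to the sufficientness postulate of \cite{Johnson32}; see \cite{Zabell82}. They have been developed for conjugate priors by \cite{DY79}, for urn processes by \cite{HLS87}, for species sampling by \cite{Lee13} and \cite{BBFT17}, and for measure-valued urns by \cite{SS24,SS25}. These results concern one sequence, and they either assume a linear rule or restrict the counts on which a prediction may depend. \cite{GH97} characterize the Dirichlet distribution by independence properties. We know of no earlier classification of all closed forms, even for one sequence with three possible values.

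The closest work in method concerns maximum likelihood. Building on \cite{Kapranov91}, \cite{Huh14} and \cite{DMS21} showed that rational maximum likelihood estimators are \emph{Horn maps}, which are alternating products of linear forms. Horn maps appear below as large sample limits of predictions. Such a limit does not determine the prior: for any prior with full support, it is the vector of empirical frequencies. Our task is to find what the lower order terms can be. The models underlying \Polya forests are staged trees \citep{SA08}, and their Dirichlet priors and marginal likelihoods are known \citep{FS11}; the contribution here is the converse. The expectation that closed forms should be rare was suggested by the relation between Mellin transforms and Euler characteristics \citep{LS91}, which the proofs do not use. They rely on the Ore--Sato theorem and on the examination of extreme poles, a device familiar from the study of rational solutions of recurrences.

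The main theorems are stated in Section \ref{sec:forests}. Section \ref{sec:terms} collects some facts on hypergeometric terms. The algebraic problem for a single sequence is solved in Section \ref{sec:single}, and the theorems are proved in Section \ref{sec:families}. Consequences for borrowing strength are given in Section \ref{sec:borrow}. A lemma on partial fractions is proved in the Appendix.

\section{Partial exchangeability, closed forms and \Polya forests.}\label{sec:forests}

Let $I$ be a finite set, and let $E_i$, $i\in I$, be disjoint finite sets with at least two elements each and with union $E$. For $z\in\C^E$ and $S\subset E$ we write $z_S=\sum_{e\in S}z_e$. The vector $z^{(i)}$ is obtained from $z$ by setting to zero the coordinates outside $E_i$. The unit vector of $e\in E$ is also denoted by $e$. A statement holds \emph{for large $n$} if it holds for all $n\in\N^E$ whose coordinates exceed some constant. The \emph{leading part} $R^\circ$ of a nonzero rational function $R$ is the quotient of the top degree homogeneous parts of its numerator and denominator, and $\deg R$ is the degree of $R^\circ$.

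Let $[X_{k,i}]_{k\geq1,i\in I}$ be a partially exchangeable array, with $X_{k,i}\in E_i$. By the representation theorem \citep[Section 3]{Aldous85}, there are directing measures $(\alpha_i,i\in I)$, given which the $X_{k,i}$ are independent with laws $\alpha_i$. We assume that the \emph{prior} $\mu$, the joint law of the numbers $\alpha_i(\{e\})$, is carried by
\[
\Delta=\{p\in(0,1)^E:\ p_{E_i}=1\mbox{ for all }i\in I\}.
\]
The \emph{moment function} of $\mu$ is $M(z)=\int p^z\,\mu(dp)$, where $p^z=\prod_ep_e^{z_e}$. A sample in which each symbol $e$ occurs $n_e$ times has probability $M(n)$. Given this sample, the next observation of sequence $i$ equals $e\in E_i$ with probability $M(n+e)/M(n)$.

\begin{defn}
An array of complex numbers $f(n)$ is {\em hypergeometric} if, for every $e\in E$, there are nonzero polynomials $A_e,B_e$ with $B_e(n)f(n+e)=A_e(n)f(n)$ for large $n$. The prior has a {\em closed form} if, for large $n$, $M(n)$ is a finite sum of hypergeometric arrays. It has {\em rational predictions} if $M(n)$ is itself hypergeometric.
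\end{defn}

\begin{defn}
A complex measure $\mu$ on $\Delta$ is {\em regular} if $|\mu|\{p:P(p^{(i)})=0\}=0$ for every $i\in I$ and every polynomial $P$ that does not vanish identically on the simplex of $E_i$.
\end{defn}
A prior is regular if each $\alpha_i$, taken separately, has a density on its simplex. The dependence among the $\alpha_i$ is unrestricted.

Two sets $S,T$ \emph{cross} if $S\cap T$, $S\setminus T$ and $T\setminus S$ are all nonempty. A family of nonempty sets is \emph{laminar} if no two of its members cross. A \emph{tree} on a finite set is a laminar family of subsets, called nodes, that contains the whole set (the root) and all singletons. The other terms, such as child and internal node, refer to the order by inclusion.

\begin{defn}
A {\em forest} $\fF$ consists of
\begin{itemize}
\item[(i)] a finite set of {\em colors}, partitioned into {\em urns} of at least two colors each;
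\item[(ii)] for each $i\in I$, a tree $\calT_i$ on $E_i$ whose non-root nodes are labelled by distinct colors, in such a way that the labels of the children of any internal node form an urn.
\end{itemize}
Every urn is required to occur in at least one tree.
\end{defn}
Let $S_i(c)$ be the node of $\calT_i$ labelled $c$, or the empty set if there is none. For a subset $T$ of an urn, put
\[
S_i(T)=\bigcup_{c\in T}S_i(c),\qquad \ell_T(z)=\sum_{i\in I}z_{S_i(T)},
\]
and write $\ell_c$ for $\ell_{\{c\}}$. Let $W$ be the set of positive vectors $w=(w_c)$ with $w_U=1$ for every urn $U$. For $e\in E_i$, let $p_e(w)$ be the product of the $w_c$ with $e\in S_i(c)$. The map $w\mapsto p(w)$ is a diffeomorphism of $W$ onto
\begin{equation}\label{eq:model}
\Delta_\fF=\{p\in\Delta:\ p_{S_i(c)}\,p_{S_j(U)}=p_{S_j(c)}\,p_{S_i(U)}\mbox{ for all }i,j\in I,\mbox{ all urns }U\mbox{ and }c\in U\},
\end{equation}
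and we use it to identify the two sets. For complex parameters $a=(a_c)$, the \emph{\Polya forest} $\pi_{\fF,a}$ is the image of $\prod_cw_c^{a_c-1}dw$. It is a locally finite, regular measure on $\Delta$, and $p^n\pi_{\fF,a}$ is finite for large $n$. When the real parts of the $z_e$ are large, its moment function is
\begin{equation}\label{eq:forest}
M_{\fF,a}(z)=\frac{\prod_c\Gamma(\ell_c(z)+a_c)}{\prod_U\Gamma(\ell_U(z)+a_U)}.
\end{equation}
If $a$ is positive, $\pi_{\fF,a}$ is proportional to a probability measure, with the predictive rule
\begin{equation}\label{eq:rule}
\frac{M_{\fF,a}(n+e)}{M_{\fF,a}(n)}=\prod_{c:\,e\in S_i(c)}\frac{a_c+\ell_c(n)}{a_{U(c)}+\ell_{U(c)}(n)},\qquad e\in E_i,
\end{equation}
where $U(c)$ is the urn containing $c$. In words, an observation of sequence $i$ is produced by descending $\calT_i$, drawing a ball from the urn at each node, and returning it with another of the same color. The leading part of (\ref{eq:rule}) is $p_e(\hat w(z))$, where $\hat w_c=\ell_c/\ell_{U(c)}$. When $I$ has one element, a \Polya forest is a \Polya tree.

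\begin{thm}\label{th:main}
A regular prior has a closed form if and only if it is a finite linear combination of \Polya forests.
\end{thm}

To describe rational predictions, call a function on $W$ a \emph{nested monomial} if it has the form
\[
g(w)=\prod_U\prod_{T\in\calT_U}w_T^{k_T},
\]
where $\calT_U$ is a tree on the urn $U$ and the $k_T$ are integers of any sign.

\begin{thm}\label{th:rational}
A regular prior has rational predictions if and only if it equals $g\,\pi_{\fF,a}$, for a forest $\fF$, real parameters $a$, and a finite linear combination $g$ of nested monomials.
\end{thm}

The ``if'' parts rest on a standard integral. For a tree $\calT$ on a set $U$ and complex numbers $b=(b_S)_{S\in\calT}$, let $b_{<S}$ be the sum of the $b_{S'}$ over the nodes $S'\subsetneq S$, let $b_{\leq S}=b_{<S}+b_S$, and define
\begin{equation}\label{eq:Hb}
D(y)=\frac{\prod_{c\in U}\Gamma(y_c)}{\Gamma(y_U)},\qquad H_b(y)=\prod_{S\in\calT}\frac{\Gamma(y_S+b_{\leq S})}{\Gamma(y_S+b_{<S})}.
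\end{equation}
If $k$ is integer valued, $H_{b+k}/H_b$ is rational, with leading part $\prod_Sy_S^{k_S}$. If $b_{\leq U}=0$, then $DH_b$ is the function (\ref{eq:forest}) of the single tree $\calT$ with parameters $b_{\leq S}$. In this case, a change of variables to the conditional probabilities at the nodes gives
\[
\int\prod_{c\in U}w_c^{y_c-1}\prod_{S\in\calT}w_S^{b_S}\,dw=D(y)H_b(y)
\]
\citep{Dennis91}. Since $w_U=1$, the condition $b_{\leq U}=0$ can always be arranged. Thus, for a nested monomial $g$, the measure $g\pi_{\fF,a}$ is again a \Polya forest, obtained by replacing each urn $U$ with the tree $\calT_U$. Its moment function is
\begin{equation}\label{eq:Rg}
R_g\,M_{\fF,a},\qquad\mbox{with $R_g$ rational and }R_g^\circ=g\circ\hat w.
\end{equation}
Together with (\ref{eq:forest}), this proves the ``if'' parts of both theorems.

\begin{exa}\rm
The generality of the statements is needed. On $(0,1)$, a density proportional to $(\theta-1/2)^2$ has rational predictions, but is not a positive mixture of Beta densities. A density proportional to $2+\cos(\log\theta)$ has a closed form that requires complex parameters. On the simplex with three coordinates, a density proportional to $(p_1+p_2)^{-1}+(p_2+p_3)^{-1}$ has rational predictions and combines two different trees.

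Regularity cannot be dropped. If $\theta$ is uniform, the law of $(\theta^3,3\theta(1-\theta),(1-\theta)^3)$ has rational predictions. Being carried by a curve, it is not a combination of \Polya trees.
\end{exa}

\section{Hypergeometric terms}\label{sec:terms}

The \emph{ratios} of a nonzero meromorphic function $F$ are $r_e(z)=F(z+e)/F(z)$, $e\in E$. They satisfy
\begin{equation}\label{eq:compat}
r_e(z)\,r_f(z+e)=r_f(z)\,r_e(z+f),\qquad e,f\in E.
\end{equation}
For a polynomial $P=\sum_nP_np^n$, put $P[F](z)=\sum_nP_nF(z+n)$. If $M$ is the moment function of $\mu$, then $P[M]$ is the moment function of $P\mu$. In particular,
\begin{equation}\label{eq:simplex}
\sum_{e\in E_i}M(z+e)=M(z),\qquad i\in I.
\end{equation}

Let $\calA$ be the space of quotients $f/Q$, where $Q$ is a nonzero polynomial and $f$ is holomorphic and polynomially bounded on a region $\{\mathrm{Re}\,z_e>N\mbox{ for all }e\}$. Functions that agree on some such region are identified. It is a vector space over $\C(z)$, on which $\Z^E$ acts by translation. It contains the moment functions of finite complex measures and of \Polya forests.

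\begin{lemma}\label{lem:carlson}
(i) If $F\in\calA$ vanishes at all large $n$ outside the zero set of a nonzero polynomial, then $F=0$. (ii) Two nonzero elements of $\calA$ with the same ratios are proportional.
\end{lemma}
\pf By Carlson's theorem, a polynomially bounded holomorphic function on a right half-plane that vanishes at all large integers is zero. Clearing denominators and applying this to one variable at a time gives (i). For (ii), the quotient $F/F'$ is $\Z^E$-periodic. By (i), it is holomorphic at some large $n$, hence at all of them, with a common value $\kappa$. Apply (i) to $F-\kappa F'$.\epf

We say that $M\in\calA$ \emph{splits, with rank $r$}, if the $\C(z)$-span of its translates is a direct sum of $r$ translation invariant lines. Then $M=M_1+\dots+M_r$, and the \emph{components} $M_k$ have rational ratios. Each $M_k$ is a finite $\C(z)$-linear combination of translates of $M$. Since the sum is direct,
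\begin{equation}\label{eq:direct}
P[M]=0\quad\mbox{implies}\quad P[M_k]=0\ \mbox{ for all }k.
\end{equation}

\begin{lemma}\label{lem:split}
The moment function of a prior with a closed form splits. The rank is one if the predictions are rational. If $M$ splits with rank $r$, any translate of the sum of $r-1$ of its components splits with rank less than $r$.
\end{lemma}
\pf Identify two arrays if they agree at all large $n$ outside the zero set of a nonzero polynomial. The resulting space is a module over the ring generated by $\C(z)$ and the translations, and $\calA$ embeds in it by Lemma \ref{lem:carlson}. A hypergeometric array is either zero in this module or spans an invariant line, which is a simple submodule. A submodule of a sum of $m$ simple modules is a direct sum of at most $m$ simple modules, each isomorphic to one of the given ones. All three statements follow.\epf

We use the following classical theorem (\citealp{Ore30}; \citealp{Sato90}; see \citealp{AP02} for an elementary proof).

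\begin{thm}{\em (Ore--Sato)}\label{th:os}
Nonzero rational functions $r_e\in\C(z)$ that satisfy (\ref{eq:compat}) are the ratios of a function
\begin{equation}\label{eq:term}
F(z)=R(z)\,\lambda^z\prod_{(\ell,\gamma)}\Gamma(\ell(z)+\gamma)^{m(\ell,\gamma)},
\end{equation}
where $R$ is rational, $\lambda\in(\C\setminus\{0\})^E$, the product is finite, the $\ell$ are linear forms with coprime integer coefficients, $\gamma\in\C$ and $m(\ell,\gamma)\in\Z$.
\end{thm}

We call (\ref{eq:term}) a \emph{term}. Changing $\gamma$ by an integer only changes $R$, so we group the factors into \emph{classes} $\ell+\gamma$ modulo $\Z$, and keep those with nonzero \emph{multiplicity} $m$. The functions $\Gamma(t)$ and $\exp(\sqrt{-1}\pi t)/\Gamma(1-t)$ have the same ratio. We may therefore \emph{orient} each pair $\pm\ell$ as we wish. Reversing the orientation changes the sign of the class and of its multiplicity.

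Once the orientations are fixed, the ratios determine the multiplicities. Indeed, the quotient of two terms with the same ratios is periodic, so its order along $\{\ell+\gamma=j\}$ does not depend on $j\in\Z$. This order is zero for $j$ near $+\infty$, and it is the difference of the two multiplicities for $j$ near $-\infty$. Finally, with $d_\ell=\sum_\gamma m(\ell,\gamma)$, the leading parts of the ratios are
\begin{equation}\label{eq:horn}
\rho_e(z):=r_e^\circ(z)=\lambda_e\prod_\ell\ell(z)^{d_\ell\,\ell(e)}.
\end{equation}

We also need a notion of joint singularity along two hyperplanes. Let $(\sigma,\tau,y)$ be linear coordinates, and let $\mathcal O$ be the ring of rational functions whose denominator does not vanish identically on $\{\sigma=s,\tau=t\}$. A function $f$ in $\mathcal O[(\sigma-s)^{-1},(\tau-t)^{-1}]$ has an expansion
\begin{equation}\label{eq:laurent}
f=\sum_{k,l}f^{s,t}_{k,l}(y)\,(\sigma-s)^{-k}(\tau-t)^{-l},
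\end{equation}
with rational coefficients and with $k,l$ bounded above. So does its product with meromorphic functions of $\sigma$ alone and of $\tau$ alone. The \emph{double principal part} at $(s,t)$ is the finite sum of the terms with $k,l\geq1$. For rational $f$, it vanishes if and only if $f\in\mathcal O[(\sigma-s)^{-1}]+\mathcal O[(\tau-t)^{-1}]$. This property does not depend on the choice of $y$, and it is preserved under multiplication by elements of $\mathcal O$.

We shall take $\sigma=z_S$ and $\tau=z_T$, with $S$ and $T$ crossing. The coefficients of $xz_S+x'z_T$ include $x$, $x'$ and $x+x'$. Hence
\begin{equation}\label{eq:span}
\mbox{if $S,T$ cross and $V\neq\emptyset$, then $z_V$ is in the span of $z_S,z_T$ only for $V=S$ or $V=T$.}
\end{equation}

\section{A single sequence}\label{sec:single}

In this section $I$ has one element, so a forest is a single tree on $E$ and its colors are the non-root nodes. The following statement is purely algebraic. It does not involve positivity, and this will allow us to apply it with complex parameters.

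\begin{prop}\label{prop:single}
Let $F$ be a term whose ratios satisfy $\sum_er_e=1$ and $r_e^\circ=z_e/z_E$. Then $F$ has the same ratios as $R\,M_{\calT,a}$, where $R$ is rational, $\calT$ is a tree, and the parameter of each internal non-root node is not congruent modulo $\Z$ to the sum of the parameters of its children. In every such representation:
\begin{itemize}
\item[(i)] each irreducible factor of the denominator of $R$ has the form $z_e+k$, $z_E+k$ or $\ell_T(z)+a_T+k$, where $k\in\Z$ and $T$ is a nonempty subset of an urn;
\item[(ii)] if $T,T'$ are crossing subsets of an urn, all the double principal parts of $R$ with respect to $\ell_T,\ell_{T'}$ vanish.
\end{itemize}
\end{prop}

Put $H=F/D$, with $D$ as in (\ref{eq:Hb}). The ratios of $H$ have leading part $1$, and $H$ is \emph{harmonic} for the \Polya urn:
\begin{equation}\label{eq:harm}
\sum_ez_eH(z+e)=z_EH(z).
\end{equation}
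By (\ref{eq:horn}) and unique factorization, the term $H$ has $\lambda=1$ and $d_\ell=0$ for all $\ell$. Orient each of its forms $\ell$ so that it has a positive coefficient, and reflect all the gamma functions. Without changing the ratios, we may then assume that
\begin{equation}\label{eq:reduced}
H(z)=R_0(z)\prod_{\ell\in\calL}G_\ell(\ell(z)),\qquad G_\ell(t)=\prod_k\frac{\Gamma(\beta_k-t)}{\Gamma(\beta'_k-t)},
\end{equation}
where $R_0$ is rational, the forms in $\calL$ are pairwise non-proportional, each $G_\ell$ is a nonempty product, and no difference $\beta_k-\beta'_m$ within it is an integer. The purpose of the reflection is that the poles of $G_\ell$, which are the points of the sets $\beta_k+\{0,1,\dots\}$, are \emph{bounded on the left}. There are infinitely many of them, and their orders are bounded. With $b_\ell=\sum_k(\beta_k-\beta_k')$,
\begin{equation}\label{eq:Gasy}
G_\ell(t+1)/G_\ell(t)=1+b_\ell/t+O(t^{-2}).
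\end{equation}

At an extreme pole, only some of the summands of (\ref{eq:harm}) are singular. The first lemma treats the equation that results. For nonempty $V\subset E$, let $L_V$ be the space of vectors $\xi$ that vanish outside $V$ and satisfy $\xi_V=0$.

\begin{lemma}\label{lem:vertex}
Let $Y\subset\C^E$ be an irreducible algebraic set, invariant under translation by $L_V$. Let $G$ be a product of some of the factors $G_\ell(\ell(z))$ with $\ell$ nonconstant on $Y$, and let $g_e$ be its ratios. Suppose that $\varphi$ is a nonzero rational function on the set $Y+e$, which is the same for all $e\in V$, and that
\begin{equation}\label{eq:vertex}
\sum_{e\in V}z_e\,g_e(z)\,\varphi(z+e)=0\quad\mbox{on }Y.
\end{equation}
Then $z_V$ is constant on $Y$, and $z_V+\sum'b_\ell\in\Z$ there. The sum is over the factors of $G$ for which $\ell$ does not vanish on $L_V$.
\end{lemma}
\pf Fix $f\in V$. For $x$ in a nonempty Zariski open subset of $Y$, all the $g_e(x)$ and $\varphi(x+f)$ are finite and nonzero. If $V=\{f\}$, then (\ref{eq:vertex}) gives $x_f=0$. Otherwise, $\psi(\xi)=\varphi(x+f+\xi)$ is a nonzero rational function on $L_V$. Take $z=x+t\xi$ with $\xi\in L_V$ generic, and let $t\to\infty$. By (\ref{eq:Gasy}),
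\[
\frac{g_e(z)\varphi(z+e)}{g_f(z)\varphi(z+f)}=1+\frac{\kappa(e-f)}{t}+O(t^{-2}),\qquad
\kappa(\eta)=\frac{\partial_\eta\psi^\circ(\xi)}{\psi^\circ(\xi)}+{\sum}'b_\ell\frac{\ell(\eta)}{\ell(\xi)}.
\]
Multiply by $x_e+t\xi_e$ and sum over $e\in V$. Since $\xi_V=0$ and $\sum_e\xi_e(e-f)=\xi$, the limit and Euler's identity give
\[
0=x_V+\kappa(\xi)=x_V+\deg\psi+{\sum}'b_\ell.
\]
Thus $z_V$ takes countably many values on a Zariski open subset of the irreducible set $Y$, and so it is constant.\epf

\begin{lemma}\label{lem:poles}
Every irreducible polar hypersurface of $H$ is a hyperplane $\{z_V=\mbox{const}\}$, on which $z_V+\sum'b_\ell\in\Z$. The sum is over the $\ell\in\calL$ that do not vanish on $L_V$.
\end{lemma}
\pf Let $Z=\{q=0\}$ be such a hypersurface, with $q$ irreducible, and let $\Lambda=\{n\in\Z^E:Z+n=Z\}$. For $n\in\Lambda$ we have $q(z+n)=q(z)$, hence $q(z+tn)=q(z)$ for all $t\in\C$. Therefore $\Z^E/\Lambda$ is nonzero and torsion free. Choose a homomorphism $\chi:\Z^E\to\R$ with kernel $\Lambda$ and with $\chi(e)>0$ for some $e$. If $Z$ is a level set of some $\ell\in\calL$, take $\chi=\ell$. In the other case, only finitely many translates of $Z$ are poles of $H$.

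Let $k$ be the largest order of a pole of $H$ along the translates $Z+n$. In both cases, there is a translate with this order for which $\chi(n)$ is minimal. The conclusion is invariant under integer translation, so we may assume that this translate is $Z$.

Let $V$ be the set of $e$ at which $\chi(e)$ is maximal. The hypersurface $Y=Z-e$ is the same for all $e\in V$, and it is invariant under $L_V$. By the choice of $Z$, the poles of $H$ along $Y$, and along $Y+e$ for $e\notin V$, have order less than $k$. Let $G$ be the product of the factors $G_\ell(\ell(z))$ with $\ell$ nonconstant on $Z$, and put $F_0=H/G$. Equation (\ref{eq:harm}) becomes
\begin{equation}\label{eq:harm0}
\sum_ez_e\,g_e(z)F_0(z+e)=z_EF_0(z).
\end{equation}
The restriction $\varphi$ of $q^kF_0$ to $Z$ is a nonzero rational function. Multiplying (\ref{eq:harm0}) by $q(z+f)^k$, with $f\in V$, and restricting to $Y$ gives (\ref{eq:vertex}). Lemma \ref{lem:vertex} completes the proof.\epf

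The function $R_0$ can cancel only finitely many poles of $G_\ell(\ell(z))$. By Lemma \ref{lem:poles}, every $\ell\in\calL$ is therefore of the form $z_S$. From now on we regard $\calL$ as a family of subsets of $E$, and we put $G_S=1$ and $b_S=0$ for $S\notin\calL$. A pole of $R_0$ is either a pole of $H$ or a zero of some $G_S(z_S)$. Hence all the poles of $R_0$ are hyperplanes $\{z_V=\mbox{const}\}$.

\begin{lemma}\label{lem:cross}
If $S$ and $T$ cross, all the double principal parts of $R_0G_S(z_S)G_T(z_T)$ with respect to $z_S,z_T$ vanish. If moreover $S\in\calL$, then $R_0G_T(z_T)$ has no pole along any level set of $z_T$. In particular, $\calL$ is laminar.
\end{lemma}
\pf Put $F_0=R_0G_S(z_S)G_T(z_T)$ and $G=H/F_0$, so that (\ref{eq:harm0}) holds. Use the coordinates $\sigma=z_S$, $\tau=z_T$, and all the $z_e$ except one in $S\setminus T$ and one in $T\setminus S$. By (\ref{eq:span}), $F_0$ has an expansion (\ref{eq:laurent}) at every $(s,t)$, and the expansions of the coefficients $z_eg_e$ contain no negative powers.

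Suppose that some coefficient $f^{s,t}_{k,l}$ of $F_0$ with $k,l\geq1$ is nonzero. Among these, choose one with $k+l$ maximal. Keeping $(k,l)$ fixed, choose $(s,t)$ with $\mathrm{Re}(s+t)$ minimal. This is possible because the orders of the poles are bounded and their positions are bounded on the left.

Compare the $(k,l)$ coefficients at $(s-1,t-1)$ in (\ref{eq:harm0}). By the maximality of $k+l$, only $(k,l)$ coefficients of $F_0$ enter. By the minimality of $\mathrm{Re}(s+t)$, only the summands with $e\in S\cap T$ contribute. We obtain (\ref{eq:vertex}) with $V=S\cap T$, $\varphi=f^{s,t}_{k,l}$ and $Y=\{\sigma=s-1,\tau=t-1\}$. By Lemma \ref{lem:vertex}, $z_{S\cap T}$ is constant on $Y$. This contradicts (\ref{eq:span}).

Now let $S\in\calL$, and suppose that $R_0G_T$ has a pole along $\{\tau=t\}$. Its leading Laurent coefficient is a nonzero rational function of $(\sigma,y)$, which can cancel only finitely many poles of $G_S(\sigma)$. This would produce a nonzero double principal part. Finally, if $T\in\calL$, then $R_0G_T$ does have poles along level sets of $z_T$.\epf

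For a function of the form $R(z)\prod_SG_S(z_S)$, or $R(z)H_b(z)$, with $R$ rational, call $h=R^\circ\prod_Sz_S^{b_S}$ its \emph{profile}. Its ratios are $1+\partial_e\log h$, up to rational functions of degree at most $-2$.

\begin{lemma}\label{lem:unique}
Two harmonic functions of these forms that have the same profile have the same ratios.
\end{lemma}
\pf Let $q_e$ be the quotients of their ratios. If they are not all equal to $1$, write $q_e=1+\omega_e+(\mbox{terms of lower degree})$, where the $\omega_e$ are homogeneous of a common degree $-k\leq-2$ and not all zero. Subtracting the two equations (\ref{eq:harm}), written in terms of ratios, gives $\sum_ez_e\omega_e=0$. The $q_e$ satisfy (\ref{eq:compat}), which gives $\partial_e\omega_f=\partial_f\omega_e$. Hence, for every $f$,
\[
0=\partial_f\sum_ez_e\omega_e=\omega_f+\sum_ez_e\partial_e\omega_f=(1-k)\,\omega_f,
\]
a contradiction.\epf

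\noindent\textsc{Proof of Proposition \ref{prop:single}.}
Let $\calT$ be the tree obtained by adding $E$ and the singletons to $\calL$. The degree zero part of (\ref{eq:harm}) shows that the profile of $H$ is homogeneous of degree zero, that is, $\deg R_0+b_{\leq E}=0$. Write $R_0^\circ=P/Q$, with $P,Q$ homogeneous polynomials, and let $d=\deg Q$.

The function $H_1=Q[DH]/D$ is harmonic, since $Q[\,\cdot\,]$ preserves (\ref{eq:simplex}). It is a rational multiple of $H$, and its profile is $Pz_E^{-d}\prod_Sz_S^{b_S}$. For each monomial $z^n$ of $P$, let $b^n$ be obtained from $b$ by adding $n_e$ at each singleton $\{e\}$ and $-d$ at the root. Then $b^n_{\leq E}=0$, so $DH_{b^n}$ has the form (\ref{eq:forest}) and $H_{b^n}$ is harmonic. Therefore $H_2=\sum_nP_nH_{b^n}$ is a harmonic rational multiple of $H_b$, with the same profile as $H_1$.

By Lemma \ref{lem:unique}, $H$ has the ratios of a rational multiple of $H_b$. As $b_{\leq E}\in\Z$, it follows that $F$ has the ratios of $R\,M_{\calT,a}$, with $a_S=b_{\leq S}$ and $R$ rational. Comparing multiplicities, we see that for $S\in\calL$ we have $b_S\notin\Z$, the zeros of $G_S$ lie in $\Z-b_{\leq S}$, and its poles lie in $\Z-b_{<S}$. This gives the required representation.

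In any such representation, the multiplicities determine the tree, and they determine the parameters modulo $\Z$. Hence $R/R_0$ is a constant times a product of integer powers of forms $z_S+b_{\leq S}+k$ and $z_S+b_{<S}+k$, with $S\in\calT$ and $k\in\Z$. All these forms are listed in (i), and so are the zeros of the $G_S(z_S)$.

For (i), it remains to consider a pole $\{z_V=\mbox{const}\}$ of $H$. By Lemma \ref{lem:cross}, $V$ crosses no node of $\calT$. The sum in Lemma \ref{lem:poles} is then over the nodes $S\subsetneq V$. If $V$ is a singleton, the sum is empty. Otherwise $V$ is the union of a set $T$ of at least two children of one node, and the sum equals $a_T$. This proves (i).

In (ii), the forms $\ell_T,\ell_{T'}$ are $z_S,z_{S'}$ for two crossing sets $S,S'$ that are not nodes, so that $G_S=G_{S'}=1$. The claim follows from Lemma \ref{lem:cross} and (\ref{eq:span}).\epf

\section{Families of sequences}\label{sec:families}

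We return to a general finite set $I$. Throughout this section, $\mu$ is a finite regular complex measure on $\Delta$ whose moment function splits, $M=M_1+\dots+M_r$. By (\ref{eq:direct}), each component satisfies (\ref{eq:simplex}). A component is not known to be the moment function of a measure, so we first have to relate it to $\mu$.

Let $\rho^k$ be the map (\ref{eq:horn}) of $M_k$. Call $k$ \emph{balanced} if all the $\rho^k_e$ have degree zero. In that case $\sum_{e\in E_i}\rho^k_e=1$ for every $i$. For $t\in\R^I$ and $p\in\Delta$, put $tp=\sum_it_ip^{(i)}$. For balanced $k$, let $Y_k$ be the set of $p\in\Delta$ such that
\begin{itemize}
\item[(a)] $\ell(p^{(i)})\neq0$ whenever a form $\ell$ of $M_k$ involves a variable of $E_i$;
\item[(b)] $\rho^k(tp)=p$, as an identity between rational functions of $t$.
\end{itemize}
Condition (b) is a consistency property: if the frequencies in the sequences are given by $p$, the limiting prediction is $p$, whatever the relative sample sizes.

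\begin{lemma}\label{lem:support}
The measure $|\mu|$ is carried by the union of the sets $Y_k$.
\end{lemma}
\pf For $u\in(0,\infty)^E$, let $\Psi(u)=\max_{p\in\Delta}u\cdot\log p$. The maximum is attained at the point with $p^{(i)}=u^{(i)}/u_{E_i}$, and $\nabla\Psi(u)$ is the logarithm of this point. For balanced $k$ we have $\sum_\ell d_\ell\ell=0$. Hence
\[
\Phi_k(u):=u\cdot\log|\rho^k(u)|=u\cdot\log|\lambda|+\sum_\ell d_\ell\,\ell(u)\log|\ell(u)|
\]
is continuous and homogeneous of degree one, and it has gradient $\log|\rho^k(u)|$ where no $\ell$ vanishes.

Let $\delta^k=(\deg\rho^k_e)_{e\in E}$, and let $u$ be a positive integer vector outside a suitable fixed cone of codimension one. For every large $n$, as $j\to\infty$,
\begin{equation}\label{eq:ray}
M_k(n+(j+1)u)=\big(\rho^k(u)^u+o(1)\big)\,j^{\delta^k\cdot u}\,M_k(n+ju).
\end{equation}
For some $n$, this sequence is not eventually zero. Otherwise, Carlson's theorem along each ray would show that the numerator of $M_k$ vanishes at all large $n$. On the other hand, $M_k$ is a $\C(z)$-linear combination of translates of $M$, so $|M_k(n+ju)|\leq j^C\exp(j\Psi(u))$ for large $j$. It follows that $\delta^k\cdot u\leq0$ and, for balanced $k$, that $\Phi_k(u)\leq\Psi(u)$. The admissible directions $u$ are dense. Therefore $\delta^k\leq0$ coordinatewise, and $\Phi_k\leq\Psi$ everywhere. If $k$ is not balanced, (\ref{eq:ray}) shows that $M_k(n+ju)$ decays faster than any exponential.

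Let $s>\max_k\Phi_k(u)$, the maximum being over the balanced $k$. Then $M(n+ju)=O(\exp(js))$ for every large $n$. These numbers are the moments of the image of $p^n\mu$ under $p\mapsto p^u$. The Cauchy transform of this image thus extends holomorphically to $\{|\zeta|>\exp s\}$, so the image is carried by $(0,\exp s]$. Since this holds for all large $n$, the Weierstrass theorem shows that $\mu$ vanishes on $\{u\cdot\log p>s\}$. In particular, $\mu=0$ if no $k$ is balanced. By homogeneity and continuity, every $p\in\Delta$ in the support of $\mu$ satisfies
\[
u\cdot\log p\leq\max_k\Phi_k(u)\leq\Psi(u)\qquad\mbox{for all }u\in(0,\infty)^E.
\]

By regularity, $|\mu|$-almost every $p$ also satisfies (a) for all $k$. For such a $p$, take $u=tp$, with $t$ positive and such that no form vanishes at $u$. Then $u\cdot\log p=\Psi(u)$, so for some $k$ the function $\Psi-\Phi_k$ attains its minimum at $u$. Comparing gradients gives $|\rho^k_e(tp)|=p_e$ for all $e$. Both the $\rho^k_e(tp)$ and the $p_e$ sum to one over each $E_i$, so $\rho^k(tp)=p$. One value of $k$ occurs for a Zariski dense set of $t$, which gives (b).\epf

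Below, we fix $i$ and write $z=(u,v)$, where $u\in\C^{E_i}$ and $v$ collects the other variables. \emph{Generic} $v$ means $v$ outside a countable union of algebraic hypersurfaces.

\begin{lemma}\label{lem:forest}
If $|\mu|(Y_k)>0$, then $M_k=R\,M_{\fF,a}$, for a rational function $R$ and a forest $\fF$ with $Y_k\subset\Delta_\fF$. For each $i$ and generic $v$, this is a representation in the variables $u$ of the kind described in Proposition \ref{prop:single}.
\end{lemma}
\pf Let $F$ be a term with the ratios of $M_k$, and write $\rho=\rho^k$.

\emph{Each sequence has a tree.} For $e\in E_i$, the function $\rho_e$ contains only forms that involve $E_i$. By (a) and (b), $\rho_e(p^{(i)})=p_e$ on $Y_k$. By regularity, the same identity holds on the whole simplex of $E_i$, and by homogeneity $\rho_e(u,0)=u_e/u_{E_i}$. For generic $v$, the functions $\rho_e(u,0)$ are the leading parts of the ratios of $F(\cdot,v)$. Thus Proposition \ref{prop:single} applies to $F(\cdot,v)$.

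Consider a class $\ell+\gamma$ of $F$ that involves $E_i$. After orienting it, write $\ell=m\ell'(u)+\ell''(v)$, where $m\geq1$ and $\ell'$ has coprime coefficients and a prescribed orientation; the forms $u_S$ are taken as positively oriented. By Gauss' multiplication formula, this class gives the $m$ distinct classes
\[
\ell'(u)+\frac{\ell''(v)+\gamma+j}{m},\qquad 0\leq j<m,
\]
of $F(\cdot,v)$, all with the multiplicity of $\ell+\gamma$. For generic $v$, different classes of $F$ give disjoint sets of classes, because a coincidence would force first the forms $\ell$, and then the classes, to be equal. Now, a tree has only forms $u_S$, and each has at most one class of multiplicity $1$, at most one of multiplicity $-1$, and no other. Hence $m=1$, and we obtain the following description.

There is a tree $\calT_i$ such that the classes of $F$ involving $E_i$, oriented to be positive on $E_i$, are one class $\ell_S^++\gamma_S^+$ of multiplicity $1$ for each non-root node $S$, and one class $\ell^-_S+\gamma^-_S$ of multiplicity $-1$ for each internal node $S$. Both forms restrict to $u_S$ on $\C^{E_i}$. Since $v$ is generic,
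\begin{equation}\label{eq:children}
\ell_S^-=\sum_{S'}\ell^+_{S'},\qquad\gamma_S^-\equiv\sum_{S'}\gamma^+_{S'}\pmod\Z,
\end{equation}
where $S'$ runs over the children of $S$. With this orientation, $\rho_e(u,0)=u_e/u_{E_i}$ gives $\lambda_e=1$ for $e\in E_i$. By (\ref{eq:horn}) and (\ref{eq:children}), $\rho_{S'}/\rho_S=\ell^+_{S'}/\ell^-_S$.

\emph{The trees fit together.} Fix $p\in Y_k$. By (b), $\ell^+_{S'}(tp)=(p_{S'}/p_S)\,\ell^-_S(tp)$ for all $t$. Therefore
\[
\ell^+_{S'}(p^{(j)})=(p_{S'}/p_S)\,\ell^-_S(p^{(j)}),\qquad j\in I.
\]
By the first step, applied to $j$, every form of $F$ restricts on $\C^{E_j}$ to $0$ or to some $\pm z_T$. As $p$ is positive, we obtain from (\ref{eq:children}):
\begin{itemize}
\item[$(*)$] If $\ell^-_S$ restricts to $\pm z_T$ on $\C^{E_j}$, with $T\neq\emptyset$, then the forms $\ell^+_{S'}$ of the children restrict to $\pm z_{T'}$, with the same sign, where the sets $T'$ are nonempty and partition $T$.
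\end{itemize}
Suppose that a form of $F$ restricts to $z_S$ on $\C^{E_i}$ and to $-z_T$ on $\C^{E_j}$, with $S,T$ nonempty. Choose a class with this property for which $|S|+|T|$ is minimal. It has multiplicity $-1$ in one of its two orientations. By symmetry, assume that this is the orientation that is positive on $E_i$. Then $(*)$ gives a class with the same property and smaller sets, a contradiction. Hence all the forms of $F$ can be oriented to have coefficients $0$ and $1$.

Take as colors the classes of multiplicity $1$. A color $c$ that involves $E_i$ labels a node $S_i(c)$ of $\calT_i$. A class of multiplicity $-1$ that involves $E_i$ corresponds to an internal node of $\calT_i$; let $U_i$ be the set of labels of its children. Suppose that the same class also involves $E_j$, where it corresponds to the node $T$. By $(*)$, the nodes $S_j(c)$, $c\in U_i$, partition $T$ into at least two parts. Each part is therefore contained in a child of $T$. It follows that $|U_i|\geq|U_j|$, with equality only if $U_i=U_j$. By symmetry, $U_i=U_j$.

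Thus each class of multiplicity $-1$ defines one set of colors, which we take as an urn. Every color lies in an urn. It lies in only one, since in any tree in which the color occurs its urn must be the one attached to its parent. We have constructed a forest $\fF$. By (\ref{eq:children}), $F$ has the ratios of $R\,M_{\fF,a}$, for some $a$ and some rational $R$. By Lemma \ref{lem:carlson}(ii), $M_k=R\,M_{\fF,a}$ after rescaling $R$. Finally, each $p\in Y_k$ satisfies $p=\rho(p)=p(\hat w(p))\in\Delta_\fF$.\epf

\begin{lemma}\label{lem:density}
In the setting of Lemma \ref{lem:forest}, suppose that $P[M_k]=0$ for every polynomial $P$ that vanishes on $\Delta_\fF$. Then $M_k$ is the moment function of $g\,\pi_{\fF,a}$, where $g$ is a finite linear combination of nested monomials.
\end{lemma}
\pf \emph{The denominator of $R$.} An irreducible factor of the denominator involves some $E_i$. For generic $v$, it remains coprime to the numerator as a polynomial in $u$. By Proposition \ref{prop:single}(i), it then vanishes on one of countably many hyperplanes, each depending affinely on $v$. One of these hyperplanes serves for a Zariski dense set of $v$, hence for all $v$. Thus the denominator of $R$ is a product of affine forms, with linear parts among the $z_e$, the $z_{E_i}$ and the $\ell_T$, where $T$ is a subset of an urn.

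Let $T,T'$ be crossing subsets of an urn, and let $\calT_i$ contain this urn. Write
\[
R=\frac{N}{A(\ell_T)\,B(\ell_{T'})\,C},
\]
where the polynomials $A$ and $B$, of degrees $m$ and $m'$, collect all the factors with linear parts $\ell_T$ and $\ell_{T'}$. Use $\ell_T,\ell_{T'}$ as coordinates in place of two of the variables $u$. Division gives $N=AN_1+BN_2+N_3$, where no summand has larger total degree than $N$, and $N_3$ has degree less than $m$ in $\ell_T$ and less than $m'$ in $\ell_{T'}$. For generic $v$, $N_3/(AB)$ is the sum of the double principal parts of $CR$. By Proposition \ref{prop:single}(ii), $N_3=0$. Hence
\begin{equation}\label{eq:ideal}
N^\circ\mbox{ belongs to the ideal generated by }\ell_T^{m}\mbox{ and }\ell_{T'}^{m'}.
\end{equation}

\emph{The leading part of $R$.} Let $\mathcal R$ be the vector space of rational functions $\tilde R$ such that $P[\tilde RM_{\fF,a}]=0$ for all $P$ that vanish on $\Delta_\fF$. It contains $R$. It contains $1$ and all the functions $R_g$ in (\ref{eq:Rg}), because the corresponding measures are carried by $\Delta_\fF$. For nonzero $\tilde R\in\mathcal R$ and such a $P$,
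\[
\sum_nP_n\frac{M_{\fF,a}(z+n)}{M_{\fF,a}(z)}\big(\tilde R(z+n)-\tilde R(z)\big)=0.
\]
The part of degree $\deg\tilde R-1$ of this identity is
\[
\partial_\xi\tilde R^\circ(z)=0,\qquad\mbox{where }\xi_e=p_e\,\partial_eP(p)\mbox{ and }p=p(\hat w(z)).
\]
Let $z$ be positive and put $w=\hat w(z)$. On the positive orthant, take as coordinates the totals $p_{E_i}$ and the conditional probabilities at the nodes of the trees. The equations of $\Delta_\fF$ are linear in these coordinates, so the differentials of the polynomials in (\ref{eq:model}) and of the $p_{E_i}-1$ span its conormal space. Therefore the vectors $\xi$ above span the space of all $\xi$ for which $\sum_e\xi_e\log p_e(\cdot)=\sum_c\ell_c(\xi)\log(\cdot)_c$ has a critical point on $W$ at $w$. This space is
\[
L(w)=\{\xi:\ \ell_c(\xi)=w_c\,\ell_{U(c)}(\xi)\mbox{ for all colors }c\}.
\]
It contains $z$. By Euler's identity,
\begin{equation}\label{eq:deg0}
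\mbox{every nonzero element of $\mathcal R$ has degree zero.}
\end{equation}
The function $R^\circ$ has no poles in the positive orthant, so it is constant on the convex set of positive points of $L(w)$. This set contains $tp(w)$ for all positive $t$. Hence $R^\circ=g\circ\hat w$, where $g(w)=R^\circ(tp(w))$ does not depend on $t$.

\emph{The form of $g$.} For $T\subset U$ we have
\[
\ell_T(tp(w))=w_T\sum_it_i\,p_{S_i(U)}(w),
\]
and each nonzero $p_{S_i(U)}(w)$ is a monomial in $w$. At $z=tp(w)$, the denominator of $R^\circ$ is therefore $\Pi(w)\,\Omega(t,w)$. Here $\Pi$ has one factor $w_T$ for each factor $\ell_T$, and $\Omega$ is a polynomial in $t$ whose lexicographically leading coefficient is a nonzero multiple of a monomial $w^\nu$. Compare the coefficients of this power of $t$ in
\[
g(w)\,\Pi(w)\,\Omega(t,w)=N^\circ(tp(w)).
\]
We find that $g\,\Pi\,w^\nu$ agrees on $W$ with a polynomial. By (\ref{eq:ideal}), this polynomial can be taken in the ideal generated by $w_T^m$ and $w_{T'}^{m'}$. So, for each crossing pair $T,T'$, we have $g=g'+g''$, where the denominators of $g'$ and $g''$ are products of sums of the $w_c$ over subsets of urns, $w_T$ does not occur in the first, and $w_{T'}$ does not occur in the second.

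Substitute $w_c=x_c/x_{U(c)}$. The resulting function of $x$ satisfies the hypotheses of Lemma \ref{lem:pf} in the Appendix, with the urns as blocks. Restricting its conclusion to $W$ gives $g=\sum_s\kappa_sg_s$, with nested monomials $g_s$. By (\ref{eq:Rg}), the element $R-\sum_s\kappa_sR_{g_s}$ of $\mathcal R$ is either zero or of negative degree. By (\ref{eq:deg0}), it is zero.\epf

\noindent\textsc{Proof of Theorem \ref{th:main}.}
By Lemma \ref{lem:split}, it is enough to show that a finite regular complex measure $\mu$ whose moment function splits is a finite linear combination of \Polya forests. We use induction on the rank $r$. If $r=0$, then $\mu=0$.

Let $r\geq1$, and let $K$ be the set of $k$ with $|\mu|(Y_k)>0$. By Lemmas \ref{lem:support} and \ref{lem:forest}, $K$ is nonempty, and $|\mu|$ is carried by the union of the corresponding sets $\Delta_{\fF_k}$. Choose $k\in K$ such that $\Delta_{\fF_k}$ is maximal under inclusion, and write $M_k=R\,M_{\fF,a}$, with $\fF=\fF_k$. Each $\Delta_{\fF_j}$ is defined in $\Delta$ by polynomial equations, and $\Delta_\fF$ has a polynomial parametrization. Hence there is a polynomial $Q$ that vanishes on every $\Delta_{\fF_j}\neq\Delta_\fF$, $j\in K$, but not identically on $\Delta_\fF$.

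Let $P$ vanish on $\Delta_\fF$. Then $QP\mu=0$, and (\ref{eq:direct}) gives $Q[P[M_k]]=0$. Write $P[M_k]=\tilde RM_{\fF,a}$. If $\tilde R$ were nonzero, the rational function $Q[\tilde RM_{\fF,a}]/M_{\fF,a}$ would have the nonzero leading part $Q(p(\hat w(z)))\,\tilde R^\circ(z)$. Therefore $P[M_k]=0$.

By Lemma \ref{lem:density}, $M_k$ is the moment function of $g\pi_{\fF,a}$, which is a finite linear combination of \Polya forests. For large $n$, the measure $p^n(\mu-g\pi_{\fF,a})$ is finite and regular. By Lemma \ref{lem:split}, its moment function splits with rank less than $r$. The induction hypothesis applies to it. Division by $p^n$ only shifts the parameters of a \Polya forest, so the proof is complete.\epf

\noindent\textsc{Proof of Theorem \ref{th:rational}.}
Here $r=1$, and the previous proof gives $\mu=g\pi_{\fF,a}$. The ratios of $M$ are real, so conjugating the constants of its classes leaves the multiplicities unchanged. Distinct colors have distinct forms $\ell_c$. Hence $\overline{a_c}-a_c\in\Z$, and $a_c$ is real.\epf

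\section{Borrowing strength in closed form}\label{sec:borrow}

A shared urn makes some conditional probabilities of two sequences exactly equal. If such ties are excluded, little dependence is left.

\begin{cor}\label{cor:rank}
Suppose that $(\alpha_i,i\in I)$ has a joint density on $\Delta$. The prior has a closed form if and only if this density is a finite linear combination of functions
\[
\prod_{i\in I}\prod_{S\in\calT_i}p_S^{\,b_S},
\]
where $\calT_i$ is a tree on $E_i$ and $b_S\in\C$. In that case the density is real analytic, and it is a finite sum of products of functions of the separate $p^{(i)}$.
\end{cor}
\pf The prior is regular. A forest in which two trees have an urn in common is carried by a Lebesgue null set. The other \Polya forests are exactly the constant multiples of the measures with the displayed densities. Take absolutely continuous parts in Theorem \ref{th:main}.\epf

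\begin{exa}\rm {\bf [Hierarchical and almost exchangeable priors]}.
Let $I=\{1,2\}$, and let the two sample spaces be copies of one finite set. Suppose that, given $\beta$, the directing measures are independent with Dirichlet density $\phi_\beta$ of parameter $\kappa\beta$. Here $\kappa>0$ is fixed, and $\beta$ has a law $G$ on the open simplex. The joint density is
\[
\int\phi_\beta(p^{(1)})\,\phi_\beta(p^{(2)})\,G(d\beta).
\]
Its rank as a kernel is the dimension of the span of the functions $\beta\mapsto\phi_\beta(p)$ in $L^2(G)$. Distinct Dirichlet densities are linearly independent, so this rank is the cardinality of the support of $G$. By Corollary \ref{cor:rank}, the hierarchical Dirichlet prior has a closed form if and only if $G$ has finite support.

For two binary sequences, de Finetti's density proportional to $\exp(-A(\theta_1-\theta_2)^2)$, $A>0$, has infinite rank, and a density supported on $\{\theta_1\leq\theta_2\}$ is not analytic. Neither has a closed form.
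\end{exa}

For binary sequences, Theorem \ref{th:rational} takes a simple form.

\begin{cor}
Let the sequences be binary, with success probabilities $\theta_i$ and a regular prior. The predictions are rational if and only if $I$ can be partitioned into groups $J$, with random variables $\eta_J$, such that
\begin{itemize}
\item[(i)] for each $i\in J$, either $\theta_i=\eta_J$ almost surely or $\theta_i=1-\eta_J$ almost surely;
\item[(ii)] the joint density of the $\eta_J$ is a polynomial times a product of Beta densities.
\end{itemize}
\end{cor}
\pf Each tree consists of one urn with two colors, and the groups are the sets of sequences that use the same urn. Nested monomials are products of integer powers of the $\eta_J$ and the $1-\eta_J$. After all such factors have been moved from $g$ into the parameters, $g$ is a polynomial divisible by none of them. Integrability then forces the parameters to be positive.\epf

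These results show that the compromise made by \cite{FPS18} cannot be avoided. On a finite sample space, a model with a joint density and dependence of infinite rank must give up either partial exchangeability or a closed form. For general sample spaces, our theorems constrain the sequences observed through any finite partition on which the prior is regular. They do not classify species sampling models, priors that are not regular, or prediction rules that are algebraic but not rational.

\section{Appendix.}

We prove the result on partial fractions used in Lemma \ref{lem:density}. Consider finitely many variables $x_c$, whose indices are partitioned into blocks. Let $\mathcal B$ be the $\C$-algebra generated by the $x_c$ and by the $x_T^{-1}$, where $T$ is a nonempty subset of a block. For crossing subsets $T,T'$ of a block, let $\mathrm{DP}_{T,T'}$ denote the double principal part along $\{x_T=x_{T'}=0\}$. We compute it in the coordinates in which $x_T,x_{T'}$ replace one variable of $T\setminus T'$ and one of $T'\setminus T$. By (\ref{eq:span}), it is defined on $\mathcal B$.

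\begin{lemma}\label{lem:pf}
If $f\in\mathcal B$ and $\mathrm{DP}_{T,T'}f=0$ for all crossing subsets $T,T'$ of a block, then $f$ is a finite linear combination of functions $x^n\prod_{T\in\calL}x_T^{-k_T}$. Here $x^n$ is a monomial, the $k_T$ are positive integers, and $\calL$ is a laminar family of subsets of the blocks.
\end{lemma}
\pf We use induction on the number of variables. With no variables, $f$ is a constant. Otherwise, fix an index $c$ in a block $U$, and expand $f$ in partial fractions with respect to $x_c$:
\[
f=f_0+\sum_{S:\,c\in S\subset U}f_S,\qquad f_0=\sum_{k\geq0}f_{0,k}\,x_c^k,\qquad f_S=\sum_{k\geq1}f_{S,k}\,x_S^{-k}.
\]
The coefficients are rational functions of the other variables.

The $f_{S,k}$ are Laurent coefficients of $f$ along $\{x_S=0\}$. Their possible poles therefore come from the restrictions of the forms $x_T$ to this hyperplane. If $T$ crosses $S$, the condition $\mathrm{DP}_{S,T}f=0$ shows that they have no pole along the restriction of $x_T$. If $T\subset U$, $T\neq S$, does not cross $S$, then $x_T$ restricts to $\pm x_{T''}$, with $T''\subset S\setminus\{c\}$ or $T''\subset U\setminus S$. Hence $f_{S,k}$ belongs to the algebra $\mathcal B_S$ of the partition in which $U$ is replaced by $S\setminus\{c\}$ and $U\setminus S$. It follows that $f_0\in\mathcal B$, so the $f_{0,k}$ belong to the algebra of the partition in which $U$ is replaced by $U\setminus\{c\}$.

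We check that these coefficients satisfy the hypothesis of the lemma. Let $T,T'$ be crossing subsets of a block, with $c\notin T\cup T'$. Call $S$ \emph{relevant} if $T\cup T'$ is contained in $S$ or is disjoint from it. If $S$ is not relevant, one of $x_T,x_{T'}$ is not inverted in $\mathcal B_S$, and $\mathrm{DP}_{T,T'}f_S=0$. If $S$ is relevant, $\mathrm{DP}_{T,T'}f_S$ is a proper rational function of $x_c$. Its only possible pole in $x_c$ is the zero of the restriction of $x_S$ to $\{x_T=x_{T'}=0\}$.

Distinct relevant sets $S,S'$ give distinct poles. Indeed, suppose that $x_S-x_{S'}=\kappa x_T+\kappa'x_{T'}$. The coefficients on the left are constant on $T\cup T'$, so $\kappa=\kappa'=\kappa+\kappa'$, and both are zero. Moreover, $\mathrm{DP}_{T,T'}f_0$ is a polynomial in $x_c$. By the uniqueness of partial fractions, $\mathrm{DP}_{T,T'}f=0$ implies that the double principal parts of $f_0$ and of each $f_S$ vanish separately. The first gives $\mathrm{DP}_{T,T'}f_{0,k}=0$ for all $k$. Using $x_S$ as a coordinate in place of $x_c$, the second gives $\mathrm{DP}_{T,T'}f_{S,k}=0$ for all $k$.

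The induction hypothesis thus applies to all the coefficients. A laminar family of subsets of the blocks of $\mathcal B_S$ remains laminar when $S$ is added to it, and the result follows.\epf

\end{document}
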